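# Breaking the e/(e−1) barrier for standard multi-unit auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Bayes–Nash equilibrium of the discriminatory (pay-as-bid) multi-unit auction with independent submodular valuations attains at least 3/4 of the optimal welfare. The previous guarantee was 1−1/e, which is the limit of the smoothness method. For the uniform price auction we lower the bound on the Bayesian price of anarchy from 3.146 to 2.4, and the new bound holds even for correlated valuations. We also improve all four known Bayesian bounds for the uniform bidding interface.

## 1. Previous work and new results

De Keijzer, Markakis, Schäfer and Telelis [1, Theorem 3], improving on Syrgkanis and Tardos [2], proved the bounds on the Bayesian price of anarchy (PoA) listed as "Previous" below. To our knowledge these have remained the best general bounds. We improve each of them.

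| Auction | Valuations | Bidding | Previous | New |
|---|---|---|---|---|
| Discriminatory | submodular | standard | e/(e−1) ≈ 1.582 | **4/3** |
| Uniform price | submodular | standard | 3.1462 | **12/5** |
| Discriminatory | submodular | uniform | e/(e−1) ≈ 1.582 | 1.57 |
| Uniform price | submodular | uniform | 3.1462 | 2.98 |
| Discriminatory | subadditive | uniform | 2e/(e−1) ≈ 3.164 | 2.56 |
| Uniform price | subadditive | uniform | 6.2924 | 4.40 |

Let $W$ be the expected welfare of an arbitrary mixed Bayes–Nash equilibrium, and let $\mathrm{OPT}$ be the expected optimal welfare. The following theorems hold for all numbers of bidders and units and for every tie-breaking rule. As in [1], bidders in the uniform price auction do not overbid.

**Theorem 1.** In the discriminatory auction with standard bidding and independent submodular valuations, $\mathrm{OPT}\le \frac43W$.

**Theorem 2.** In the uniform price auction with standard bidding and arbitrarily correlated submodular valuations, $\mathrm{OPT}\le\frac{12}5W$.

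**Theorem 3.** Under uniform bidding with independent valuations, $\mathrm{OPT}/W$ is at most:

- (a) $1.57$ for the discriminatory auction with submodular valuations;
- (b) $2.98$ for the uniform price auction with submodular valuations;
- (c) $12e/(8e-9)<2.56$ for the discriminatory auction with subadditive valuations;
- (d) $277/63<4.40$ for the uniform price auction with subadditive valuations.

**The discriminatory auction.** It is shown in [1, Theorem 6] that the smoothness template cannot beat $e/(e-1)$, and the tightness of that bound was left open. For a single item, Hoy, Taggart and Wang [3] proved efficiency $0.743$, and Jin and Lu [4] found the exact PoA, $e^2/(e^2-1)\approx1.157$. Hartline, Shah and vonAllmen [5] give asymptotic large-supply guarantees for unit-demand bidders whose value densities are bounded below. Theorem 1 needs none of these restrictions. It places the multi-unit PoA in $[1.156,\,4/3]$.

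**The uniform price auction.** Birmpas, Markakis, Telelis and Tsikiridis [6] showed that the PoA of pure Nash equilibria is approximately $2.188$. Kroll, Schäfer and Tsikiridis [7] obtained the same constant for coarse correlated equilibria under uniform bidding. Both results concern complete information. Theorem 2 places the Bayesian PoA in $[2.188,\,2.4]$.

We do not claim that any of our bounds is tight. For subadditive valuations under standard bidding, [1, Theorem 4] gives the separate bounds 2 and 4, which we do not improve. The first of these is tight [8].

**Ideas from earlier work.** Random bids with density proportional to $1/(1-z)$ come from [1, 2]. Using independence to credit the welfare of inefficient winners is the theme of [3]. Deviations that target a fixed quantity appear in [6, 7]. The main new ingredients are an entropy inequality for residual supply (Lemma 4), its combination with separate upward and downward deviations (Lemma 8), and a pointwise inequality for uniform pricing (Lemma 10). All proofs are self-contained.

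## 2. Model

There are $k$ identical units and $n\ge2$ bidders. Bidder $i$ has a nondecreasing valuation $v_i:\{0,\dots,k\}\to\mathbb R_{\ge0}$ with $v_i(0)=0$ and marginal values $m_{ij}=v_i(j)-v_i(j-1)$. The valuation is *submodular* if $m_{ij}$ is nonincreasing in $j$. It is *subadditive* if $v_i(x+y)\le v_i(x)+v_i(y)$ whenever $x+y\le k$. Valuations are random and private, and $0<\mathrm{OPT}<\infty$.

A *standard* bid is a real vector $b_{i1}\ge\dots\ge b_{ik}\ge0$. A *uniform* bid $(t,q)$ consists of $q$ entries equal to $t$ followed by zeros, and it never receives more than $q$ units. The $k$ highest entries win, and bidder $i$ receives $x_i$ units. Ties are broken by any, possibly random, rule that depends only on the bids. Unsold units are regarded as won by a dummy bidder with zero values and bids.

In the discriminatory auction, bidder $i$ pays $\sum_{j\le x_i}b_{ij}$. In the uniform price auction, she pays the highest losing bid for each unit. There, all bids, including deviations, must satisfy *no overbidding*: $\sum_{j\le s}b_{ij}\le v_i(s)$ for every $s$.

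Utility is value minus payment, and $U$ denotes the expected total utility in equilibrium. Thus $0\le U\le W$. Bidders randomize privately. Hence, if the valuations are independent, so are the pairs $(v_i,b_i)$.

Let $\beta_{i1}\le\dots\le\beta_{ik}$ be the $k$ highest bids of the bidders other than $i$. We use two elementary facts.

- Bidder $i$ wins at least $j$ units if $b_{ij}>\beta_{ij}$, and fewer than $j$ units if $b_{ij}<\beta_{ij}$.
- Under uniform pricing, a non-overbidding bid has nonnegative utility. A bid $(t,q)$ with $t>\beta_{iq}$ wins $q$ units at a price of at most $\beta_{iq}$.

We write $z_+=\max\{z,0\}$ and $\ln_+z=(\ln z)_+$. We drop the index $i$ when the bidder is fixed.

## 3. The discriminatory auction: proof of Theorem 1

### 3.1 An entropy inequality

The next lemma is in the spirit of the "increasing failure rate average" inequalities of reliability theory [9].

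**Lemma 4.** Let $X_1,\dots,X_n$ be independent nonnegative random variables with sum $X$, and let $g(z)=\mathbb E(z-X)_+$. For every $z>0$,
$$\sum_i\mathbb E\min\{X_i,\,(z-X+X_i)_+\}\ \ge\ g(z)\ln\frac z{g(z)},$$
where the right side is $0$ if $g(z)=0$.

*Proof.* The left side equals
$$D(z)=\sum_i\mathbb E\big[(z-X+X_i)_+-(z-X)_+\big].$$
Both $D$ and $g$ vanish for $z\le0$. We use induction on $n$. For $n=0$ both sides are zero.

Let $\tilde g,\tilde D$ be the functions for the first $n-1$ variables. We may assume $g(z)>0$, so that $\tilde g(z)\ge g(z)>0$. By independence,
$$g(z)=\mathbb E\,\tilde g(z-X_n),\qquad D(z)=\mathbb E\,\tilde D(z-X_n)+\tilde g(z)-g(z).$$
The ratio $\tilde g(w)/w=\mathbb E(1-\sum_{i<n}X_i/w)_+$ is nondecreasing in $w>0$. The induction hypothesis therefore gives $\tilde D(w)\ge\tilde g(w)\ln(z/\tilde g(z))$ for every $w\le z$. Also $\tilde g(z)-g(z)\ge g(z)\ln(\tilde g(z)/g(z))$. Hence
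$$D(z)\ge g(z)\ln\frac z{\tilde g(z)}+g(z)\ln\frac{\tilde g(z)}{g(z)}=g(z)\ln\frac z{g(z)}.\qquad\square$$

### 3.2 Two counting inequalities

Call a pair $(i,j)$ a *slot*, and define
$$F_{ij}(t)=\Pr[\beta_{ij}\le t],\qquad \xi_{ij}=\Pr[x_i\ge j\mid v_i,b_i],\qquad u_{ij}=(m_{ij}-b_{ij})\xi_{ij}.$$
For a quantity $f$ attached to slots, write $\langle f\rangle=\mathbb E\sum_{i,j}f_{ij}$. For example, $U=\langle u\rangle$.

Let $N_i(t)$ be the number of bids of $i$ that exceed $t$, and let $M_i(a)$ be the number of her marginal values that exceed $a$. Put $N=\sum_iN_i$ and $M=\sum_iM_i$. Define
$$\sigma(t)=\frac1k\,\mathbb E\min\{N(t),k\},\qquad r(\tau)=k\int_\tau^\infty\sigma(t)\,dt=\langle(b-\tau)_+\,\xi\rangle .$$
The expected revenue is $r(0)$, and the optimum takes the $k$ largest marginal values. Therefore
$$W=U+r(0),\qquad \mathrm{OPT}=\int_0^\infty\mathbb E\min\{M(a),k\}\,da.\tag{1}$$
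Finally, let
$$h(s)=s+(1-s)\ln(1-s),\qquad h(1)=1.$$
This is an increasing convex bijection of $[0,1]$.

**Lemma 5.** For all $t,a\ge0$,
$$\langle F(t)\,\mathbf 1[b\le t,\ m>a]\rangle\ge\mathbb E\min\{M(a),k\}-k\sigma(t),\tag{2}$$
$$\langle F(t)\,\mathbf 1[b>t]\rangle\ge k\sigma(t)-k\,h(\sigma(t)).\tag{3}$$

*Proof.* Abbreviate $N_i=N_i(t)$ and $M_i=M_i(a)$. We have $\beta_{ij}\le t$ exactly when $j\le k-N+N_i$. This event is independent of $(v_i,b_i)$, so inside the brackets we may replace $F_{ij}(t)$ by its indicator.

The left side of (2) is then the expectation of
$$\sum_i\min\{(M_i-N_i)_+,(k-N)_+\}\ \ge\ \min\{(M-N)_+,(k-N)_+\}\ \ge\ \min\{M,k\}-\min\{N,k\}.$$
The left side of (3) is $\sum_i\mathbb E\min\{N_i,(k-N+N_i)_+\}$. Apply Lemma 4 with $z=k$, noting that $g(k)=k(1-\sigma(t))$. $\square$

### 3.3 Upward and downward deviations

**Lemma 6.** For each bidder, almost surely, every bid vector $d$ satisfies
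$$\sum_j(m_j-d_j)F_j(d_j)\le\sum_ju_j.\tag{4}$$
Moreover, $u_j=(m_j-b_j)_+F_j(b_j)\ge0$ for every $j$. In particular, if $b_j>m_j$, then $\xi_j=0$ and $F_j(t)=0$ for all $t<b_j$.

*Proof.* The realized bid is almost surely a best response, and its expected utility is $\sum_ju_j$. The bid $(d_j+\varepsilon)_j$ wins a $j$-th unit with probability between $F_j(d_j)$ and $F_j(d_j+\varepsilon)$. Letting $\varepsilon\downarrow0$ gives (4).

Since $\xi_j\le F_j(b_j)$, we have $u_j\le(m_j-b_j)_+F_j(b_j)$. Taking $d=\min\{b,m\}$ in (4) forces equality for every $j$. The last assertion follows because $F_j(t)\le\xi_j$ for $t<b_j$. $\square$

Fix $\tau\ge0$. Call a slot *active* if $m>\max\{b,\tau\}$, and define $y\in(0,1]$ by
$$y=\frac{m-\max\{b,\tau\}}{m-\tau}\ \text{ for active slots},\qquad y=1\ \text{ otherwise}.$$
An active slot satisfies $u\,(1/y-1)=(b-\tau)_+\xi$. Hence
$$\langle u\,(1/y-1)\rangle\le r(\tau).\tag{5}$$

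**Lemma 7.** For every $\rho\in(0,1)$,
$$\rho\,(\mathrm{OPT}-k\tau)-r(\tau)\le\Big\langle u\ln_+\frac y{1-\rho}\Big\rangle,\tag{6}$$
$$r(\tau)-k\int_\tau^\infty h(\sigma(t))\,dt\le\Big\langle u\ln\frac1y\Big\rangle.\tag{7}$$

*Proof.* Fix a bidder together with her valuation and bid. Let $\bar b=\min\{b,m\}$ and $J=\{j:m_j>\tau\}$. For $z\in(0,1)$ and $j\in J$, put
$$t_j(z)=\tau+z(m_j-\tau).$$

Consider two deviations. Both equal $\bar b_j$ outside $J$. On $J$, the first equals $\max\{\bar b_j,t_j(z)\}$ and the second equals $\min\{\bar b_j,t_j(z)\}$. Both vectors are nonincreasing, because $J$ is a prefix, $t_j(z)$ is nonincreasing in $j$ and at least $\tau$, and $\bar b_j\le\tau$ outside $J$.

Apply (4) to each deviation. By Lemma 6, a coordinate left at $\bar b_j$ contributes exactly $u_j$ and cancels. Since $t_j(z)<m_j$, we obtain
$$\sum_{j\in K}(m_j-\tau)F_j(t_j(z))\le\frac1{1-z}\sum_{j\in K}u_j\tag{8}$$
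both for $K=\{j\in J:b_j\le t_j(z)\}$ and for $K=\{j\in J:b_j>t_j(z)\}$. An active slot belongs to the first set exactly when $z\ge1-y_j$. An inactive slot in $J$ has $u_j=0$.

Integrate (8) for the first set over $z\in(0,\rho)$, substituting $t=t_j(z)$ in each term on the left. Summing over bidders and taking expectations gives
$$\int_\tau^\infty\Big\langle F(t)\,\mathbf 1\Big[b\le t,\ m>\tau+\frac{t-\tau}\rho\Big]\Big\rangle dt\le\Big\langle u\ln_+\frac y{1-\rho}\Big\rangle .$$
By (2), the left side is at least $\rho\int_\tau^\infty\mathbb E\min\{M(a),k\}\,da-r(\tau)$. Together with (1), this proves (6).

Integrating (8) for the second set over $z\in(0,1)$ gives
$$\int_\tau^\infty\langle F(t)\,\mathbf 1[b>t,\ m>t]\rangle\,dt\le\langle u\ln(1/y)\rangle .$$
The condition $m>t$ can be dropped, because $F(t)=0$ when $m\le t<b$ by Lemma 6. Now (3) gives (7). $\square$

### 3.4 Combining the deviations

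**Lemma 8.** Let $0<\ell<\delta<1$ and
$$p\ \ge\ \max\Big\{\ln\frac1{1-\delta}-\delta,\ \ \delta\ln\frac\delta{\delta-\ell}\Big\}.$$
Then
$$\ell\cdot\mathrm{OPT}\le p\,U+k\int_0^\infty\min\{\ell,h(\sigma(t))\}\,dt.\tag{9}$$

*Proof.* Put $\rho=\ell/\delta$. We claim that for every $y\in(0,1]$,
$$\delta\ln_+\frac y{1-\rho}+\ln\frac1y-(1-\delta)\Big(\frac1y-1\Big)\le p.\tag{10}$$
If $y\le1-\rho$, the inequality $\ln\frac{1-\delta}y\le\frac{1-\delta}y-1$ bounds the left side by $\ln\frac1{1-\delta}-\delta$. Otherwise the left side equals
$$\delta\ln\frac1{1-\rho}+(1-\delta)\Big(\ln\frac1y-\frac1y+1\Big)\le\delta\ln\frac{\delta}{\delta-\ell}.$$
This proves (10).

Add $\delta$ times (6) to (7), and bound the right side using (10) and (5). The finite terms $r(\tau)$ cancel, leaving
$$\ell\cdot\mathrm{OPT}\le pU+k\ell\tau+k\int_\tau^\infty h(\sigma(t))\,dt.$$
The function $h(\sigma(t))$ is nonincreasing and tends to zero. Choosing $\tau=\inf\{t\ge0:h(\sigma(t))\le\ell\}$ gives (9). $\square$

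*Proof of Theorem 1.* We add three instances of (9) with weights $\pi$.

| $\ell$ | $\delta$ | $\ln\frac1{1-\delta}-\delta$ | $\delta\ln\frac\delta{\delta-\ell}$ | $p$ | $\pi$ |
|---|---|---|---|---|---|
| 0.405 | 0.73 | 0.5793… | 0.5907… | 0.591 | 1 |
| 0.155 | 0.50 | 0.1931… | 0.1855… | 0.194 | 13/12 |
| 0.035 | 0.25 | 0.0376… | 0.0377… | 0.038 | 425/84 |

Summing over the rows gives $\sum\pi\ell=3/4$ and $\sum\pi p<0.994$.

Let $\varphi(w)=\sum\pi\min\{\ell,w\}$. At the points $0,\ 0.035,\ 0.155,\ 0.405$ it takes the values $0,\ \frac14,\ \frac12,\ \frac34$. It is linear between consecutive points and constant after the last one. Moreover,
$$h(\tfrac14)=0.0342\ldots<0.035,\qquad h(\tfrac12)=0.1534\ldots<0.155,\qquad h(\tfrac34)=0.4034\ldots<0.405.$$
So $\varphi\le h^{-1}$ at all four points. Since $h^{-1}$ is concave and increasing, $\varphi\le h^{-1}$ on $[0,1]$. That is, $\varphi(h(s))\le s$ for all $s\in[0,1]$. Therefore
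$$\tfrac34\,\mathrm{OPT}\le U+k\int_0^\infty\varphi(h(\sigma(t)))\,dt\le U+k\int_0^\infty\sigma(t)\,dt=W.\qquad\square$$

## 4. The uniform price auction: proof of Theorem 2

In this section let $c=7/5$, $\rho=1/c=5/7$ and $\gamma=1-\rho=2/7$. Let $\mu$ be the measure on $[0,\rho^2]$ with density $c/(1-z)$. Since $\ln(49/24)=0.7137\ldots<5/7$,
$$\int z\,d\mu(z)=c\ln\frac{49}{24}-\rho\le\gamma.\tag{11}$$

Fix a realization of all valuations, bids and tie-breaking, and let $w$ be its welfare. Fix a bidder. She wins $x$ units at price $P$ and has utility $u_0=v(x)-xP$. Let $u(d)$ be her utility from a bid $d$ against the same opposing bids. The inequalities below hold however ties are resolved after a deviation.

If a bid $d$ wins $x'$ units at price $P'$, then the opposing winning bids are $\beta_{x'+1},\dots,\beta_k$. Thus
$$d_j\ge P'\ge\beta_j\quad(j\le x'),\qquad d_j\le P'\le\beta_j\quad(j>x').\tag{12}$$
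No overbidding gives
$$w\ge v(x)+\sum_{j>x}\beta_j,\qquad w\ge kP.\tag{13}$$

For a bid vector $f\le m$, with the convention $f_{k+1}=0$, define
$$\Delta(f)=\sum_{j>x}(m_j-f_j)\,\mathbf 1[f_j>\beta_j]-x\,(f_{x+1}-P)_+ .$$
The next lemma shows that, up to an arbitrarily small error, the bidder gains at least $\Delta(f)$ by raising her bids to $f$.

**Lemma 9.** For $\varepsilon\in(0,1)$, the bid $d=(1-\varepsilon)\max\{\min\{b,m\},f\}+\varepsilon m$ does not overbid, and
$$u(d)\ge u_0+\Delta(f)-k\varepsilon m_1.$$

*Proof.* The vector $d$ is nonincreasing, with $f\le d\le m$ and $d_j\le\max\{b_j,f_j\}+\varepsilon m_1$.

Put $\bar P=\max\{P,f_{x+1}\}+\varepsilon m_1$. At most $x$ entries of $d$ and at most $k-x$ opposing bids exceed $\bar P$. So the new price $P'$ is at most $\bar P$. Each unit $j$ that is won contributes $m_j-P'\ge m_j-d_j\ge0$ to $u(d)$.

Let $j\le x$. If $m_j>P$, then $d_j>P\ge\beta_j$, so the unit is won and contributes at least $m_j-\bar P$. If $m_j\le P$, that lower bound is nonpositive and holds whether or not the unit is won.

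Let $j>x$ and $f_j>\beta_j$. Then $b_j\le\beta_j<f_j$. The unit is won and contributes at least $m_j-f_j-\varepsilon m_1$. Summing the contributions proves the lemma. $\square$

For $A\ge0$, define
$$f^{A,z}_j=z\min\{m_j,A\},\qquad G(A)=\int\Delta(f^{A,z})\,d\mu(z).$$

**Lemma 10.** In every realization,
$$\sum_{j=1}^k\Big(m_j-\frac{cw}k\Big)_+\le u(\rho m)+\frac1k\sum_{j=1}^kG(m_j).$$

*Proof.* Suppose the bid $\rho m$ wins $Q$ units at price $T$, and put $a=cT$. By (12), $m_j\ge a$ for $j\le Q$, while $m_j\le a\le c\beta_j$ for $j>Q$. Hence
$$u(\rho m)=\sum_j(m_j-a)_++\gamma aQ.$$
It suffices to prove, for every $A\ge0$, that
$$H:=k(A-a)_++\gamma aQ+G(A)\ \ge\ (kA-cw)_+.\tag{14}$$
Averaging (14) over $A=m_1,\dots,m_k$ then gives the lemma.

*Case $x>Q$.* Here $P\ge\beta_x\ge T$, so $cw\ge ka$ by (13). Also $f^{A,z}_{x+1}\le\rho^2a\le T\le P$, so $G(A)\ge0$. Thus $H\ge k(A-a)_+\ge(kA-cw)_+$.

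*Case $x\le Q$.* Put $A'=\min\{A,a\}$ and $A_j=\min\{m_j,A\}$. Since $m_j-zA_j\ge(1-z)A_j$,
$$\int(m_j-zA_j)\,\mathbf 1[zA_j>\beta_j]\,d\mu(z)\ge c(\rho^2A_j-\beta_j)_+=(\rho A_j-c\beta_j)_+.$$
We have $A_j\ge A'$ for $j\le Q$, and $xf^{A,z}_{x+1}\le z\min\{xA,v(x)\}$. With (11), this yields
$$G(A)\ge\sum_{x<j\le Q}(\rho A'-c\beta_j)_+-\gamma\min\{xA,v(x)\}.\tag{15}$$
Since $xA\le aQ+k(A-a)_+$, inequality (15) gives $H\ge0$.

Next, (13) gives $cw\ge c\,v(x)+c\sum_{x<j\le Q}\beta_j+(k-Q)a$. Combining this with (15),
$$H+cw\ge k(A-a)_++\gamma aQ+\rho A'(Q-x)+(c-\gamma)v(x)+(k-Q)a.$$
Now use $v(x)\ge xa$, $a\ge A'$, $c-\gamma\ge\rho$ and $\gamma+\rho=1$. The right side is at least $k(A-a)_++kA'=kA$. This proves (14). $\square$

*Proof of Theorem 2.* The vectors $\rho m$ and $f^{m_j,z}$ depend only on the bidder's own valuation. The deviation in Lemma 9 additionally uses only her own bid. All of these deviations are therefore available to her, whatever the correlation among valuations.

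The equilibrium condition and Lemma 9, with $\varepsilon\downarrow0$, give $\mathbb E\,\Delta(f^{m_j,z})\le0$. Hence $\mathbb E\,G(m_j)\le0$; the integrals may be exchanged because $|\Delta|\le km_1$ and $\mathbb E\,m_1\le\mathrm{OPT}$. The equilibrium condition also gives $\mathbb E\,u(\rho m)\le\mathbb E\,u_0$. Summing Lemma 10 over the bidders yields
$$\mathbb E\sum_{i,j}(m_{ij}-cw/k)_+\le U.$$
Every allocation of $k$ units has value at most $cw+\sum_{i,j}(m_{ij}-cw/k)_+$. Therefore $\mathrm{OPT}\le cW+U\le\frac{12}5W$. $\square$

## 5. Uniform bidding with submodular valuations

The deviations above are not uniform bids, so this interface needs separate arguments.

### 5.1 Proof of Theorem 3(a)

We use the notation of Section 3.2. Equation (1) and Lemma 5 remain valid, since they do not use the equilibrium condition. Rescale so that $\mathrm{OPT}=k$, and put
$$\bar U=U/k\le1,\qquad R=1-\sigma,\qquad S(a)=1-\tfrac1k\,\mathbb E\min\{M(a),k\}.$$
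Then $\int_0^\infty(1-S)=1$ and $W/k=\bar U+\int_0^\infty(1-R)$.

Bidding $t+\varepsilon$ on the units with $m_j>t$, and letting $\varepsilon\downarrow0$, shows that
$$U\ge\langle(m-t)_+F(t)\rangle=\int_t^\infty\langle F(t)\,\mathbf 1[m>a]\rangle\,da.\tag{16}$$
We bound the integrand in two ways.

First, $F_{ij}(t)$ is nonincreasing in $j$, and $\sum_jF_{ij}(t)=\mathbb E(k-N(t)+N_i(t))_+\ge kR(t)$. So $\sum_{j\le q}F_{ij}(t)\ge qR(t)$ for every $q$. Consequently,
$$\langle F(t)\,\mathbf 1[m>a]\rangle\ge kR(t)(1-S(a)),\qquad\langle F(t)\,\mathbf 1[b>a]\rangle\ge kR(t)(1-R(a)).\tag{17}$$

Second, $b_j>m_j$ still implies $\xi_j=0$. Otherwise the bidder would gain by dropping those units and raising her remaining bid by a sufficiently small amount. Thus, for $t\le a$, a slot with $m\le a<b$ has $F(t)=0$. Adding (2) to the second inequality of (17) therefore gives
$$\langle F(t)\,\mathbf 1[m>a]\rangle\ge k\big[R(t)-S(a)+R(t)(1-R(a))\big]\qquad(t\le a).\tag{18}$$

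Let $\eta=\int_0^{0.3}S$. By (16) and (17), $\bar U\ge R(t)(1-t+\int_0^tS)$. In particular,
$$\bar U\ge R(t)(1-t)\ \text{ for all }t,\qquad \bar U\ge R(t)(1-t+\eta)\ \text{ for }t\ge0.3.\tag{19}$$

If $\bar U\ge0.45$, then
$$W/k\ge\bar U+\int_0^{1-\bar U}\Big(1-\frac{\bar U}{1-t}\Big)dt=1+\bar U\ln\bar U>0.64.$$

Now suppose $\bar U<0.45$. By (19), $1-R(a)\ge5/14$ for $a\le0.3$. For $t\le0.3$, insert (18) into (16) on $a\le0.3$, and insert (17) on $a>0.3$. This gives
$$\bar U+\eta\ge R(t)\big[0.7+\tfrac{19}{14}(0.3-t)\big].$$
Hence $\int_0^{0.3}R\le(\bar U+\eta)I$, where $I=\frac{14}{19}\ln\frac{155}{98}<0.338$. The second inequality of (19) gives
$$\int_{0.3}^{0.638+\eta}R\le\bar U\ln\frac{0.7+\eta}{0.362}\le\bar U\Big(0.66+\frac\eta{0.7}\Big).$$
Integrating $1-R$ over $[0,\,0.638+\eta]$, we conclude that
$$W/k\ge0.638+\bar U(1-I-0.66)+\eta\,(1-I-\bar U/0.7)\ge0.638.$$
In both cases $\mathrm{OPT}/W\le1/0.638<1.57$. $\square$

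### 5.2 Proof of Theorem 3(b)

Let $s_i$ be bidder $i$'s quantity in an optimal allocation. Put $X_i=\mathbb E[s_i\mid v_i]/k$ and $\alpha_i=\mathbb EX_i$, so that $\sum_i\alpha_i\le1$. Extend $v_i$ linearly between integers and let $V_i=v_i(kX_i)$. By concavity, $\mathrm{OPT}\le\sum_i\mathbb EV_i$.

Let $U_i$ be her expected equilibrium utility given $v_i$, and let $B_i=\mathbb E\sum_j\beta_{ij}$. By (12) and (13), $\sum_j\beta_j\le xP+w-v(x)$ in every realization. Hence $B_i\le W-\mathbb EU_i$.

Fix a bidder and her valuation. For an integer $q\ge1$, the bid $(v(q)/q,\,q)$ does not overbid and earns at least $v(q)-q\beta_q$. Interpolating between integers gives $U_i\ge v(q)-q\,\mathbb E\beta_{\lceil q\rceil}$ for all real $q\in(0,k]$. If $X_i>0$, concavity of $v$ and monotonicity of $\beta_j$ imply
$$k\,\mathbb E\beta_{\lceil ky\rceil}\ge\frac{V_i}{X_i}-\frac{U_i}{\min\{y,X_i\}}\qquad(0<y\le1).$$
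For any $\theta\in(0,1)$, integrating over $y\in[\theta X_i,1]$ gives
$$(1-\theta X_i)V_i\le X_iB_i+U_i\Big(1-X_i+X_i\ln\frac1\theta\Big).\tag{20}$$

Put $\kappa=e/(e-1)$. For $X\in(0,1]$,
$$1-X\ln X\le1+\frac{1-X^2}2\le\kappa\Big(1-\frac{X^2}e\Big),\qquad\frac1{1-X^2/e}\le1+(\kappa-1)X^2.$$
Taking $\theta=X_i/e$ in (20) therefore yields
$$V_i\le\kappa U_i+W\big(X_i+(\kappa-1)X_i^3\big).\tag{21}$$
Both (20) and (21) are trivial if $X_i=0$.

*Case 1: every $\alpha_i\le1/2$.* We use a feasibility bound of Border's type [10]. For $r\in\{1,2\}$, independence and the inequality $1-x\ge4^{-x}$ on $[0,\frac12]$ give
$$\sum_i\mathbb EX_i^{r+1}=\mathbb E\sum_i\frac{s_i}kX_i^r\le\mathbb E\max_iX_i^r\le1-\prod_i(1-\mathbb EX_i^r)\le1-4^{-\sum_i\mathbb EX_i^r}.$$
Thus $\sum_i\mathbb EX_i^2\le\frac34$ and $\sum_i\mathbb EX_i^3\le1-4^{-3/4}<\frac23$. By (21),
$$\mathrm{OPT}\le\big(\kappa+1+\tfrac23(\kappa-1)\big)W\le2.98\,W.$$

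*Case 2: some $\alpha_i>1/2$, say $i=1$.* Use (20) with $\theta=1/6$ for bidder 1. Since $\frac65(\ln6-\frac12)<\kappa$,
$$\mathbb EV_1\le\tfrac65\big[\alpha_1(W-\mathbb EU_1)+(\ln6)\,\mathbb EU_1\big]\le\tfrac65\alpha_1W+\kappa\,\mathbb EU_1.$$
For the other bidders, (21) gives $\mathbb EV_i\le\kappa\,\mathbb EU_i+\kappa\alpha_iW$. Since $\frac65<\kappa$ and $\alpha_1>\frac12$,
$$\mathrm{OPT}\le\big(\kappa+\tfrac35+\tfrac\kappa2\big)W\le2.98\,W.\qquad\square$$

## 6. Uniform bidding with subadditive valuations

We use the standard sampling argument of [1, 2] with new deviations. Let $B$ be the expected sum of the winning bids. In the discriminatory auction $U+B=W$. In the uniform price auction $B\le W$.

**Lemma 11.** Suppose that for every subadditive $v$ and every $s\in\{1,\dots,k\}$ there is a measure $\nu$ of total mass $C$ on admissible uniform bids such that, against all opposing bids,
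$$\int u(d)\,d\nu(d)\ge\lambda v(s)-\sum_{j\le s}\beta_j.$$
Then $\lambda\,\mathrm{OPT}\le CU+B$.

*Proof.* Bidder $i$ samples an independent copy of the other valuations. She computes her optimal quantity $s_i$ in the resulting profile and bids according to $\nu/C$, or bids zero if $s_i=0$. Then $\sum_i\mathbb E\,v_i(s_i)=\mathrm{OPT}$ and $\sum_i\mathbb Es_i\le k$.

The quantity $s_i$ is independent of the actual opposing bids, and $\beta_{ij}$ is nondecreasing in $j$. Hence $\mathbb E\sum_{j\le s_i}\beta_{ij}\le(\mathbb Es_i/k)\,B$. Summing the equilibrium inequalities proves the lemma. $\square$

Fix $v$ and $s$. We may assume $V=v(s)>0$, since otherwise the zero bid suffices. Put $a=V/s$. For $1\le j\le s$, subadditivity and monotonicity give $v(j)\ge V/\lceil s/j\rceil\ge jV/(s+j-1)$. Thus, for each integer $r\ge2$,
$$v(\lceil s/r\rceil)\ge\frac Vr,\qquad v(j)\ge\frac r{r+1}\,aj\quad\text{for }0\le j\le\lceil s/r\rceil.\tag{22}$$

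*Proof of Theorem 3(c).* Let $\lambda=\frac23-\frac3{4e}>\frac13$. For $t\in(0,\lambda a)$, bid $(t,q)$, where $q$ is $\lfloor s/2\rfloor$ or $\lceil s/2\rceil$ with equal probability. Put $Z(t)=|\{j\le s:\beta_j<t\}|$. For all but finitely many $t$, this bid wins $\min\{q,Z(t)\}$ units.

If $Z(t)\ge\lceil s/2\rceil$, subadditivity shows that the average utility is at least $(V-ts)/2\ge Z(t)(a-t)/2$. Otherwise both bids win $Z(t)$ units, and by (22) the utility is at least $Z(t)(2a/3-t)$. In either case it is at least $Z(t)\,\omega(t)$, where
$$\omega(t)=\min\Big\{\frac{a-t}2,\ \frac{2a}3-t\Big\}.$$

Draw $t$ with density $1/\omega(t)$ on $(0,\lambda a)$. Splitting the integral at $a/3$ shows that the total mass is $2\ln\frac32+\ln\frac{4e}9=1$. The expected utility is at least
$$\int_0^{\lambda a}Z(t)\,dt=\sum_{j\le s}(\lambda a-\beta_j)_+\ge\lambda V-\sum_{j\le s}\beta_j.$$
Lemma 11 gives $\lambda\,\mathrm{OPT}\le W$, and $1/\lambda=12e/(8e-9)$. $\square$

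*Proof of Theorem 3(d).* For $r\in\{2,3,4\}$, let $q_r=\lceil s/r\rceil$, $a_r=ra/(r+1)$ and $d_r=(a_r,q_r)$. By (22), $d_r$ does not overbid. If $\beta_{q_r}<a_r$, then
$$u(d_r)\ge v(q_r)-q_r\beta_{q_r}\ge v(q_r)\Big(1-\frac{\beta_{q_r}}{a_r}\Big)\ge\frac Vr\Big(1-\frac{\beta_{q_r}}{a_r}\Big).$$
If $\beta_{q_r}\ge a_r$, the final bound still holds, because $u(d_r)\ge0$. Multiplying by $r/(r^2-1)$ gives
$$\frac r{r^2-1}\,u(d_r)\ge\frac V{r^2-1}-\frac{s\,\beta_{q_r}}{r(r-1)}\ge\frac V{r^2-1}-\int_{s/r}^{s/(r-1)}\beta_{\lceil y\rceil}\,dy.$$
The three intervals lie in $[0,s]$ and do not overlap, so the integrals sum to at most $\sum_{j\le s}\beta_j$. Lemma 11 therefore applies with
$$C=\tfrac23+\tfrac38+\tfrac4{15}=\tfrac{157}{120},\qquad\lambda=\tfrac13+\tfrac18+\tfrac1{15}=\tfrac{63}{120}.$$
It gives $\mathrm{OPT}\le\frac{C+1}\lambda W=\frac{277}{63}W$. $\square$
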